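\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\usepackage[neveradjust]{paralist}

\theoremstyle{plain}
\newtheorem{thm1}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\def\KK{\mathbb{K}}
\def\LL{\mathbb{L}}
\def\QQ{\mathbb{Q}}
\def\cA{\mathcal{A}}
\def\cO{\mathcal{O}}
\def\fp{\mathfrak{p}}
\def\fm{\mathfrak{m}}
\def\<{\langle}
\def\>{\rangle}
\DeclareMathOperator\Disp{\mathsf{Disp}}
\DeclareMathOperator\Cusp{\mathsf{Cusp}}
\DeclareMathOperator\ord{ord}
\DeclareMathOperator\adj{adj}

\title{Automorphisms and displacement in polar spaces:\\ a local--global principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

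\begin{abstract}
The displacement spectrum of an automorphism of a building is the set of Weyl distances between chambers and their images. We give a criterion, over any field of characteristic not~$2$, for a cuspidal class of the Weyl group to occur in the spectrum of a linear collineation of a symplectic, hyperbolic or minimal Hermitian polar space. Over number fields we prove that collineations in general position satisfy the Hasse principle, up to extensions of odd degree, for every cuspidal class except the Coxeter class. No extension is needed when the two longest cycles differ in length by at most one.
\end{abstract}

\section*{Introduction}

Let $\theta$ be an automorphism of a spherical building with Weyl distance~$\delta$. Its \emph{displacement spectrum} $\Disp(\theta)$ is the set of all $\delta(C,C^{\theta})$ with $C$ a chamber, and $\theta$ is \emph{domestic} if the longest element $w_0$ is missing from this set. Parkinson and Van Maldeghem studied the domestic automorphisms of buildings of classical type in~\cite{PVM:23}, and finished the classification for large buildings of exceptional type and rank at least~$3$ in~\cite{PVM:25}. The automorphisms whose spectrum is a single conjugacy class are described in~\cite{NPV:24}.

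Behind these results lies the problem of deciding whether an arbitrary element $w$ belongs to $\Disp(\theta)$. For automorphisms coming from an algebraic group this is the problem of Ellers and Gordeev~\cite{EG:04}: which Bruhat cells $BwB$ does a given conjugacy class meet? They treated the general and special linear groups in~\cite{EG:07}. For the other types much is known over algebraically closed fields, notably through \cite{CLT:10} and Lusztig's work~\cite{Lus:11}. Over a general field the problem is arithmetic, since it asks for a rational point on a variety of flags. The purpose of this paper is to study this arithmetic for polar spaces.

We first fix the setting (details are in Section~\ref{sec:background}). Let $\LL$ be a field of characteristic not~$2$ with a possibly trivial involution, and let $\KK$ be the fixed field. Let $b$ be a nondegenerate form of Witt index $n$ on an $\LL$-space $V$ of dimension~$2n$, of one of the following kinds:
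\begin{compactenum}
\item[(C)] $\LL=\KK$ and $b$ is alternating;
\item[(D)] $\LL=\KK$ and $b$ is symmetric;
\item[(U)] $\LL\neq\KK$ and $b$ is skew-Hermitian.
\end{compactenum}
The associated polar space is symplectic, hyperbolic, or minimal Hermitian, respectively. We assume that $n\geq 3$, with $n\geq 4$ in case~(D). Throughout, $\theta$ is the collineation induced by a linear map $g$ with $b(gy,gz)=\nu\, b(y,z)$ for some $\nu\in\KK^{\times}$.

The reduction method of Deligne and Lusztig~\cite{DL:76}, combined with \cite[\S3.2]{GP:00}, reduces the determination of $\Disp(\theta)$ to elements of minimal length in their conjugacy classes. If such an element lies in a proper standard parabolic subgroup then it can only occur within the residue of a fixed simplex. The remaining classes are called \emph{cuspidal}. They are indexed by the partitions $p=(p_1\geq\cdots\geq p_r>0)$ of~$n$, and each has a standard representative $w_p$ of minimal length, with negative cycles of lengths $p_1,\ldots,p_r$. The essential object is therefore
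$$
\Cusp(\theta)=\{p\mid w_p\in\Disp(\theta)\},
$$
which determines the whole spectrum when $\theta$ fixes no singular subspace. The partition $(1,\ldots,1)$ corresponds to opposition. At the other end is the \emph{Coxeter partition}, which is $(n)$ in cases (C) and~(U), and $(n-1,1)$ in case~(D). We write $n_k=p_{k+1}+\cdots+p_r$.

Letting $t$ act as $g$ makes $V$ a module over $\Lambda=\LL[t,t^{-1}]$, and $b$ becomes a linking form on this module. Such forms can be \emph{presented} by Hermitian matrices over~$\Lambda$ (skew-Hermitian in case~(D)). For an $r\times r$ matrix $A$ let $D_k$ be the determinant of the block formed by the last $r-k$ rows and columns. Our first theorem reads Weyl distances from the degrees of these minors.

\begin{thm1}\label{thm1:criterion}
A partition $p$ of $n$ with $r$ parts lies in $\Cusp(\theta)$ if and only if $V$ is presented by an $r\times r$ matrix with $\deg D_k=n_k$ for $0\leq k<r$.
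\end{thm1}

This imposes a strong restriction on the shape of the spectrum.

\begin{thm1}\label{thm1:dominance}
Let $\KK$ be infinite, let $p\in\Cusp(\theta)$, and let $p'\leq p$ in the dominance order. In case \emph{(D)} assume that the numbers of parts of $p$ and $p'$ have the same parity. Then $p'\in\Cusp(\theta)$.
\end{thm1}

Call $\theta$ \emph{separable} if the characteristic polynomial of $g$ has distinct roots and, in cases (C) and~(D), is prime to $t^2-\nu$. This is a Zariski open and dense condition on type preserving linear collineations. When $\KK$ is a number field, we write $\theta_v$ for the collineation obtained by extending scalars to the completion~$\KK_v$. In case (U) this is only defined for the places $v$ that do not split in~$\LL$, and the other places are ignored in conditions on~$\theta_v$. The main result of the paper is as follows.

\begin{thm1}\label{thm1:hasse}
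Let $\KK$ be a number field, let $\theta$ be separable, and let $p$ be any partition of $n$ other than the Coxeter partition. Suppose that $p\in\Cusp(\theta_v)$ for all places~$v$. Then:
\begin{compactenum}[$(1)$]
\item $p\in\Cusp(\theta)$ after extending scalars to some extension of $\KK$ of odd degree;
\item if $p_1\leq p_2+1$ then $p\in\Cusp(\theta)$ over $\KK$ itself.
\end{compactenum}
\end{thm1}

The exception is needed. For every $n\geq 3$, statement (1) fails for the Coxeter partition in the symplectic polar space of rank $n$ over~$\QQ$ (Example~\ref{ex:coxeter}).

Theorem~\ref{thm1:hasse} has a consequence that can be stated without the Weyl group. Let $\mu(\theta)$ be the least value of $\dim U/(U\cap U^{\theta})$ over all maximal singular subspaces~$U$. This is the minimal displacement of $\theta$ in the dual polar graph, which has diameter~$n$.

\begin{thm1}\label{thm1:generators}
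Let $\KK$ be a number field and let $\theta$ be separable.
\begin{compactenum}[$(1)$]
\item We have $\max_v\mu(\theta_v)\leq\mu(\theta)\leq\max\{2,\max_v\mu(\theta_v)\}$.
\item If $v$ is not real then $\mu(\theta_v)\leq 4$, and $\Cusp(\theta_v)$ contains every partition with $p_1\leq n/4$ (having an even number of parts in case~\emph{(D)}).
\item If $\KK$ is totally imaginary then the conclusions of $(2)$ hold for $\theta$ itself.
\end{compactenum}
\end{thm1}

Thus, whatever the rank, only a real place can force $\theta$ to move every maximal singular subspace by more than four steps.

We now describe the earlier ideas on which the proofs rest. The passage from isometries to linking forms goes back to Milnor~\cite{Mil:69} and Trotter~\cite{Tro:73}. The least size of a presenting matrix was studied in knot theory by Borodzik and Friedl~\cite{BF:14}. The frames of Section~\ref{sec:frames} are a variant of Lusztig's normal form \cite[\S3]{Lus:11}. The arithmetic part uses a sieve in the style of Ekedahl~\cite{Eke:91}, and Salberger's method for zero-cycles on conic bundles \cite{Sal:88,CSS:98}. The bound in Theorem~\ref{thm1:generators}(2) comes from the $u$-invariant of $p$-adic function fields \cite{PS:10,Lee:13}. Given Proposition~\ref{prop:mu}, part (3) could also be deduced from a theorem of Suresh~\cite{Sur:20}. Example~\ref{ex:coxeter} is akin to the failure of the Hasse principle for embeddings of tori found in~\cite{PR:10}.

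Some natural cases remain open. We do not know whether Theorem~\ref{thm1:hasse}(2) holds for all partitions other than the Coxeter partition. We also do not treat semilinear collineations, characteristic~$2$, or forms with an anisotropic kernel.

The paper is organised as follows. Section~\ref{sec:background} collects the background on polar spaces and linking forms. Theorems~\ref{thm1:criterion} and~\ref{thm1:dominance} are proved in Section~\ref{sec:frames}. In Section~\ref{sec:separable} we reduce the problem for separable collineations to finding a matrix and a polynomial subject to norm conditions. These are constructed over number fields in Section~\ref{sec:global}, where Theorems~\ref{thm1:hasse} and~\ref{thm1:generators} are proved.

\section{Background and definitions}\label{sec:background}

This section fixes notation and records two elementary lemmas on Hermitian matrices. All dimensions are vector space dimensions, and forms are linear in the second variable.

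\subsection{Polar spaces}

A \emph{chamber} is a flag $C=(C_1\subset\cdots\subset C_n)$ of singular subspaces with $\dim C_j=j$. We have $\delta(C,C')=w$, a signed permutation, if there is a hyperbolic basis $e_{\pm1},\ldots,e_{\pm n}$ with $C_j=\<e_1,\ldots,e_j\>$ and $C'_j=\<e_{w(1)},\ldots,e_{w(j)}\>$ for all~$j$. In case (D) the group of signed permutations is the Weyl group of type $\mathsf{D}_n$ extended by its diagram automorphism.

For a partition $p$ put $N_k=p_1+\cdots+p_k=n-n_k$. The element $w_p$ is given by
$$
w_p(N_k)=-(N_{k-1}+1)\quad\text{for $1\leq k\leq r$},\qquad w_p(j)=j+1\quad\text{for all other $j>0$}.
$$
We have $p'\leq p$ in the dominance order if $n_k(p')\geq n_k(p)$ for all~$k$. The partition of $n$ into $r$ parts differing by at most one is denoted~$p^{(r)}$. It is the least partition with at most $r$ parts.

\subsection{Laurent polynomials}

Extend the involution of $\LL$ to $\LL(t)$ by $\bar t=\nu/t$, and let $R$ be the ring of fixed elements of~$\Lambda$. In cases (C) and (D) we have $R=\KK[x]$ with $x=t+\bar t$, and we put $d=(t-\bar t)^2=x^2-4\nu$. In case (U) we put $d=1$. In each case $R$ is a Dedekind domain, and the quadratic extension $\Lambda/R$ ramifies exactly at the primes dividing~$d$. Put
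$$
(\eta,\omega)=(1,1)\quad\text{in cases (C) and (U)},\qquad (\eta,\omega)=(-1,t-\bar t)\quad\text{in case (D)}.
$$
Then $\omega R=\{y\in\Lambda\mid\bar y=\eta y\}$. In case (D) we identify $\Lambda/\omega$ with $R/d$.

For $y\in\LL(t)$ let $\deg y$ be the order of the pole at $\infty$, and $\ord y$ the order of the zero at~$0$. Thus $\ord\bar y=-\deg y$. Let $R_m=\{h\in R\mid\deg h\leq m\}$. A unit of $R/F$ is a \emph{norm} if it has the form $y\bar y$ with $y\in\Lambda/F$. Modulo a prime that splits in $\Lambda$ every unit is a norm. The word \emph{squarefree} refers to factorisation in~$\Lambda$. Every nonzero $h\in R$ can be written as
\begin{equation}\label{eq:strip}
h=h_0\,y\bar y\quad\text{with $y\in\Lambda$, and $h_0\in R$ squarefree and prime to $d$.}
\end{equation}
If $\KK$ is a local field and a prime of $R$ does not split, then $t$ and $\bar t$ are conjugate in the residue field of the prime above it. Hence
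\begin{equation}\label{eq:circle}
|t|^2=|\nu|\quad\text{at every non-split prime.}
\end{equation}

\subsection{Linking forms}

A \emph{linking form} is a finite dimensional $\Lambda$-module with a nondegenerate $\eta$-Hermitian form taking values in $\LL(t)/\Lambda$. For $y,z\in V$ let $\ell(y,z)\in\LL(t)$ be the function whose expansions at $0$ and at $\infty$ are
\begin{equation}\label{eq:link}
\sum_{k\geq0}b(y,g^{-k}z)\,t^k\qquad\text{and}\qquad-\sum_{k\geq1}b(y,g^kz)\,t^{-k},
\end{equation}
namely $b(y,g(g-t)^{-1}z)$. Let $\chi:\LL(t)/\Lambda\to\LL$ be the constant term at $0$ minus the constant term at~$\infty$. Then $\chi(\lambda\,\ell(y,z))=b(y,\lambda z)$ for all $\lambda\in\Lambda$, and this characterises $\ell(y,z)$ modulo~$\Lambda$. It follows that $\ell$ induces a linking form on~$V$, from which $b$ is recovered as $\chi\circ\ell$.

A nonsingular matrix $A$ over $\Lambda$ with $A^*=\eta A$ \emph{presents} any linking form isomorphic to $\Lambda^r/A\Lambda^r$ with the form $y^*A^{-1}z$. Up to the sign $\eta$, this is the discriminant form $M^{\#}/M$ of the lattice $M$ with Gram matrix~$A$. Its dimension is $2\deg\det A$.

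We shall use the following standard facts (see \cite{Mil:69}, \cite[Chapters~5 and~7]{Sch:85} and~\cite{BCP:21}). If $I$ is an isotropic submodule of a linking form then $I^{\perp}/I$ is Witt equivalent to that form, and each Witt class contains exactly one form with no nonzero isotropic submodule. The Witt class of $M^{\#}/M$ depends only on the Witt class of $M\otimes\LL(t)$. The integral overlattices of $M$ correspond to the isotropic submodules $I$ of $M^{\#}/M$, and have discriminant form $I^{\perp}/I$.

\begin{lemma}\label{lem:row}
Suppose that $A'$ presents $V'$ and that a $1\times1$ matrix $(F)$ presents $V''\perp-V'$. Then $V''$ is presented by a matrix obtained from $A'$ by adding a first row and column.
\end{lemma}

\begin{proof}
The lattice $(F)\perp A'$ has discriminant form $V''\perp-V'\perp V'$. The diagonal of $-V'\perp V'$ defines an overlattice with discriminant form~$V''$. The diagonal meets the last summand trivially, so the lattice of $A'$ is a direct summand of this overlattice as a module. Now extend its basis.
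\end{proof}

\begin{lemma}\label{lem:gauss}
Let $H$ be a $2\times2$ matrix over $\Lambda$ with $H^*=\pm H$. Suppose that $H$ is anisotropic, or that $\det H$ is squarefree of degree at least~$2$. Then there is a primitive vector $y$ with $y^*Hy\neq0$ and $2\deg(y^*Hy)\leq\deg\det H$.
\end{lemma}

\begin{proof}
In any basis, write $h,h'$ for the diagonal entries and $s,\pm\bar s$ for the others. If $H$ is anisotropic, choose the basis so that $e=\deg h$ is minimal. By reducing modulo $h$ we may assume that $s$ is a combination of $2e$ consecutive powers of~$t$. Then $\deg s\bar s<2e\leq\deg hh'$, and so $\deg\det H\geq2e$.

Otherwise choose the basis with $h'=0$. Then $\det H=\mp s\bar s$, so $s$ and $\bar s$ are coprime. The values $h+s\lambda\pm\bar s\bar\lambda$ of the vectors $(1,\lambda)$ therefore include every $a\in\Lambda$ with $\bar a=\pm a$, and in particular $1$ or $t-\bar t$.
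\end{proof}

\section{Cuspidal displacements over arbitrary fields}\label{sec:frames}

In this section we prove Theorems~\ref{thm1:criterion} and~\ref{thm1:dominance}. Chambers and matrices are linked by the following notion.

\begin{defn}
A \emph{frame} of type $p$ is a sequence $v_1,\ldots,v_r\in V$ such that
\begin{equation}\label{eq:frame}
b(v_i,g^kv_j)=0\quad\text{for $-p_i<k<p_j$},
\end{equation}
and such that all leading principal minors of the matrix $B=\big(b(v_i,g^{p_j}v_j)\big)$ are nonzero.
\end{defn}

Let $\cA(p_1,\ldots,p_r)$ be the $\KK$-space of $\eta$-Hermitian matrices over $\Lambda$ whose $(i,j)$ entry involves only the powers $t^k$ with $-p_j\leq k\leq p_i$.

\begin{lemma}\label{lem:matrix}
Suppose that $v_1,\ldots,v_r$ satisfy \eqref{eq:frame} and that $\det B\neq0$. Let $G=(\ell(v_i,v_j))$. Then $A=G^{-1}$ lies in $\cA(p_1,\ldots,p_r)$ and presents~$V$, with the standard basis mapping to $v_1,\ldots,v_r$. The vectors $g^sv_i$ with $0\leq s<p_i$ form a basis of a maximal singular subspace. If the $v_i$ form a frame then $\deg D_k=n_k$ for all~$k$.
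\end{lemma}

\begin{proof}
By \eqref{eq:link} we have $\ord G_{ij}\geq p_i$ and $\deg G_{ij}\leq-p_j$, and the coefficient of $t^{-p_j}$ at $\infty$ is~$-B_{ij}$. An element of $\Lambda$ vanishing at both $0$ and $\infty$ is zero, and so $G^*=\eta G$. Hence $\deg\det G=-n$ and $\ord\det G=n$. For the lattices $M=\Lambda^r$ and $M'=A\Lambda^r$ this gives
$$
\dim M/(M\cap M')-\dim M'/(M\cap M')=2n.
$$
The map $M\to V$ defined by the $v_i$ pulls $\ell$ back to $G$ modulo~$\Lambda$, so its kernel lies in $M\cap M'$. Since $\dim V=2n$, it follows that $M'\subseteq M$ and that the map is onto with kernel~$M'$. Thus $A$ presents~$V$. The matrix $G\,\mathrm{diag}(t^{p_j})$ is regular and invertible at~$\infty$, so $\deg A_{ij}\leq p_i$, and by symmetry $\ord A_{ij}\geq-p_j$.

A linear relation among the $g^sv_i$ is a vector $y\in M'$ whose entries are polynomials with $\deg y_i<p_i$. Then $Gy\in\Lambda^r$ vanishes at $0$ and~$\infty$, so $y=0$. Finally, the leading $k\times k$ minor of $G$ equals $D_k/D_0$ by Jacobi's identity, and for a frame it has degree~$-N_k$.
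\end{proof}

We call $A$ the \emph{matrix of the frame}.

\begin{lemma}\label{lem:converse}
If an $r\times r$ matrix $A$ presents $V$ and $\deg D_k=n_k$ for all~$k$, then there is a frame of type $p$ whose matrix has the same minors~$D_k$.
\end{lemma}

\begin{proof}
Equip $\LL(t)^r$ with the form $G=A^{-1}$, and let $q_1,\ldots,q_r$ be obtained from the standard basis $\varepsilon_1,\ldots,\varepsilon_r$ by Gram--Schmidt. Then $\gamma_k=G(q_k,q_k)=D_k/D_{k-1}$ has degree~$-p_k$. Every rational function is congruent modulo $\Lambda$ to one with $\ord\geq1$ and $\deg\leq0$. Working down from $i=k-1$, we can therefore find $v_k\in\varepsilon_k+\sum_{i<k}\Lambda\varepsilon_i$ with
$$
v_k=\sum_{i\leq k}y_{ik}q_i,\qquad y_{kk}=1,\qquad\ord y_{ik}\geq1\ \text{ and }\ \deg y_{ik}\leq0\quad\text{for $i<k$}.
$$
Now $G(v_i,v_j)=\sum_{l\leq i,j}\bar y_{li}\gamma_ly_{lj}$ has degree at most~$-p_j$, with equality if $i=j$ and strict inequality if $i>j$. By symmetry its order at $0$ is at least~$p_i$. Applying $\chi$ shows that the images of the $v_i$ in $V$ satisfy \eqref{eq:frame}, with $B$ triangular and invertible. Moreover $G(v_i,v_j)=\ell(v_i,v_j)$, since both vanish at $0$ and~$\infty$. The change of basis is unitriangular, so the leading minors of $G$ are unchanged.
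\end{proof}

\begin{proof}[Proof of Theorem~\emph{\ref{thm1:criterion}}]
By the two lemmas it suffices to show that $p\in\Cusp(\theta)$ if and only if there is a frame of type~$p$.

Given a frame, let $C$ be the flag defined by the ordered basis $v_1,gv_1,\ldots,g^{p_1-1}v_1,v_2,\ldots,g^{p_r-1}v_r$. Put $e_{N_{i-1}+s+1}=g^sv_i$ for $1\leq s<p_i$. By the condition on~$B$, we can choose $e_{N_{i-1}+1}$ in $\<v_1,\ldots,v_i\>$ and $e_{-(N_{i-1}+1)}$ in $\<g^{p_1}v_1,\ldots,g^{p_i}v_i\>$ so that these two families are dual. As $C_n$ and $gC_n$ are singular, these vectors extend to a hyperbolic basis. This basis shows that $\delta(C,gC)=w_p$.

Conversely, let $\delta(C,gC)=w_p$, with corresponding hyperbolic basis $(e_j)$. We construct $v_1,v_2,\ldots$ so that $C$ is defined by the ordered basis above. Suppose that $v_1,\ldots,v_{k-1}$ have been found, and put $N=N_{k-1}$. Suppose that $v$ satisfies $C_N+\<v,\ldots,g^{j-1}v\>=C_{N+j}$ for all $j\leq s$, as $v=e_{N+1}$ does for $s=1$. If $s<p_k$ then $gC_{N+s}=gC_N+\<e_{N+2},\ldots,e_{N+s+1}\>$, and so
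$$
g^sv=y+\sum_{i<k}c_i\,g^{p_i}v_i\quad\text{with $y\in C_{N+s+1}\setminus C_{N+s}$}.
$$
Since $p_i>s$, the vector $v-\sum c_ig^{p_i-s}v_i$ has the required property for all $j\leq s+1$. On reaching $s=p_k$ we obtain~$v_k$.

Condition \eqref{eq:frame} holds because $C_n$ is singular. We have $v_i\in C_{N_{i-1}+1}\setminus C_{N_{i-1}}$. The only basis vectors of negative index occurring in $g^{p_j}v_j$ are the $e_{-(N_{l-1}+1)}$ with $l\leq j$, and the last of these does occur. So $B$ is the product of an invertible lower triangular matrix and an invertible upper triangular matrix, and the $v_i$ form a frame.
\end{proof}

Over an infinite field the equalities in Theorem~\ref{thm1:criterion} can be relaxed to inequalities.

\begin{prop}\label{prop:raise}
Let $\KK$ be infinite and let $p$ have $r$ parts. Suppose that $V$ is presented by a matrix $A$ of size $r_0\leq r$, with $r-r_0$ even in case \emph{(D)}, such that $D_k\neq0$ and $\deg D_k\leq n_k$ for all $k<r_0$. Then $p\in\Cusp(\theta)$, and there is a frame of type $p$ whose matrix has determinant $\det A$.
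\end{prop}

\begin{proof}
Append diagonal blocks $(1)$ to $A$, or $\left(\begin{smallmatrix}0&1\\-1&\omega\end{smallmatrix}\right)$ in case~(D). The new minors are $1$ and~$\omega$, so we may assume that $r_0=r$. By Lemma~\ref{lem:converse} it suffices, for $0<k<r$, to raise $\deg D_k$ by one without changing the other minors.

Let $G$, $q_i$ and $\gamma_i$ be as in the proof of that lemma, and let $M=\Lambda^r$. Choose $\pi=t-a$ with $a\neq0$ and $a\bar a\neq\nu$ such that, locally at the two distinct primes $\pi$ and~$\bar\pi$, the $q_i$ form a basis of $M$ and the $\gamma_i$ are units. Define a lattice $M_1$ by its localisations. At $\bar\pi$, replace the basis vector $q_{k+1}$ by $q_{k+1}+\bar\pi^{-1}q_k$. At $\pi$, take the dual of this lattice under~$G$. At all other primes take~$M$.

The lattice $M_1$ is self-dual at $\pi$ and~$\bar\pi$, so $M_1/M_1^{\#}\cong M/M^{\#}\cong V$. At $\pi$ it consists of the vectors $\sum y_iq_i$ for which $\gamma_{k+1}y_{k+1}+\pi^{-1}\gamma_ky_k$ and all $y_i$ with $i\neq k+1$ are integral. Hence $M_1$ has a basis whose Gram--Schmidt vectors are $q_1,\ldots,\pi q_k,\pi^{-1}q_{k+1},\ldots,q_r$. The inverse of the Gram matrix of this basis presents~$V$. Its minors are those of~$A$, except that $D_k$ is multiplied by $\pi\bar\pi$, which has degree one.
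\end{proof}

\begin{proof}[Proof of Theorem~\emph{\ref{thm1:dominance}}]
Apply Proposition~\ref{prop:raise} to $p'$ and the matrix given by Theorem~\ref{thm1:criterion} for~$p$.
\end{proof}

\section{Separable collineations}\label{sec:separable}

From now on $\KK$ has characteristic $0$ and $\theta$ is separable. If $F\in R$ is squarefree and prime to~$d$, then every linking form on $\Lambda/F$ satisfies $\ell(1,1)=\omega a/F$ for some unit $a$ of~$R/F$. We denote this form by $\<F,a\>$. Two such forms are isomorphic if and only if the ratio of the units is a norm. In particular
$$
V\cong\<f,a\>
$$
with $f\in R$ of degree~$n$. Here $f$ is the characteristic polynomial of $g$ times a unit of~$\Lambda$, and it is determined up to a factor in~$\KK^{\times}$. In case (D) an $\eta$-Hermitian matrix is alternating modulo~$\omega$. So if its determinant is prime to $d$, then its size is even and its determinant is a square modulo~$d$.

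\subsection{Maximal singular subspaces}

\begin{prop}\label{prop:mu}
The number $\mu(\theta)$ is the least size of a matrix presenting a form Witt equivalent to~$V$. For $1\leq r\leq n$, with $r$ even in case \emph{(D)}, we have $p^{(r)}\in\Cusp(\theta)$ if and only if $r\geq\mu(\theta)$. In case \emph{(D)} the number $\mu(\theta)$ is even.
\end{prop}

\begin{proof}
Let $U$ be a maximal singular subspace with $\dim U/(U\cap gU)=\mu(\theta)$, and let $I$ be its largest $g$-invariant subspace. In $I^{\perp}/I$ the subspaces $U_j=(U\cap g^{-1}U\cap\cdots\cap g^{-j}U)/I$ decrease to zero, and $g$ embeds $U_j/U_{j+1}$ in $U_{j-1}/U_j$. As for the Jordan normal form, it follows that $U_0$ has a basis consisting of $\mu(\theta)$ chains $v_i,gv_i,\ldots,g^{p_i-1}v_i$. The matrix $B$ is that of the nondegenerate pairing between $U/(U\cap gU)$ and $gU/(U\cap gU)$. By Lemma~\ref{lem:matrix}, whose proof is valid in any rank, $I^{\perp}/I$ has a presentation of size~$\mu(\theta)$. So the least size $\rho$ in the statement exists, and $\rho\leq\mu(\theta)$.

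Write $V=V_0\perp V_1$, where $V_0$ is the sum of the components at inert primes and $V_1\cong\Lambda/y\bar y$ is the sum of those at split primes. The form $V_1$ is hyperbolic, and $V_0$ has no nonzero isotropic submodule. If $\rho=0$ then $V=V_1$ and $\mu(\theta)=0$. In this case $V$ is presented by $(f)$, or by $\left(\begin{smallmatrix}0&y\\-\bar y&\omega\end{smallmatrix}\right)$ in case~(D), and Proposition~\ref{prop:raise} shows that every $p^{(r)}$ in the statement occurs.

Suppose that $\rho>0$. A matrix of size $\rho$ as in the statement is anisotropic, by minimality. A maximal overlattice presents~$V_0$, and multiplying one basis vector by $y$ gives an anisotropic matrix of size $\rho$ presenting~$V$. In particular $\rho$ is even in case~(D). All the minors $D_k$ are nonzero. Choose the basis so that $\sum\deg D_k$ is minimal.

For $0<k<\rho$, take the block with determinant $D_{k-1}$, form the Schur complement of the block with determinant $D_{k+1}$ in it, and multiply by~$D_{k+1}$. The result is a Hermitian or skew-Hermitian matrix over $\Lambda$ of the form
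\begin{equation}\label{eq:schur}
H=\begin{pmatrix}*&*\\ *&D_k\end{pmatrix},\qquad\det H=D_{k-1}D_{k+1}.
\end{equation}
A change of basis in positions $k$ and $k+1$ transforms $H$ accordingly and preserves the degrees of the other minors. So Lemma~\ref{lem:gauss} gives $2\deg D_k\leq\deg D_{k-1}+\deg D_{k+1}$. The differences $\deg D_{k-1}-\deg D_k$ thus form a partition of $n$ with at most $\rho$ nonzero parts, and this dominates $p^{(r)}$ for $r\geq\rho$. Proposition~\ref{prop:raise} now gives $p^{(r)}\in\Cusp(\theta)$.

Finally, a frame with $r$ vectors spans a maximal singular subspace $U$ with $\dim U/(U\cap gU)=r$. Hence $p^{(r)}\in\Cusp(\theta)$ implies $\mu(\theta)\leq r$, and in particular $\mu(\theta)=\rho$.
\end{proof}

\subsection{Admissible polynomials}

Fix a partition $p$ with $r\geq2$ parts, and fix the scaling of~$f$. In case (D) we assume that $r$ is even and that $f$ is a square modulo~$d$. Put
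$$
\cA=\cA(p_3,\ldots,p_r),\qquad m=n_1-\deg\omega.
$$
We regard $A_2\in\cA$ as the last block of an $r\times r$ matrix, so that its minors $D_2,\ldots,D_{r-1}$ satisfy $\deg D_k\leq n_k$. If $r=2$ then $A_2$ is empty and $D_2=1$.

Call $A_2$ \emph{general} if these minors are nonzero and $D_2$ is squarefree of degree $n_2$ and prime to~$fd$. This is a nonempty Zariski open condition. Indeed each requirement is met by a diagonal matrix or, in case (D), by a sum of blocks $\left(\begin{smallmatrix}0&y\\-\bar y&0\end{smallmatrix}\right)$. A general $A_2$ presents a form $\<D_2,a_2\>$. We then define $\Delta\in R$ and a unit $\beta$ of $R/\Delta$ by
$$
\Delta=-\eta fD_2,\qquad\beta\equiv a\bmod f,\qquad\beta\equiv-\eta a_2\bmod D_2.
$$
In case (D) the polynomial $\Delta$ is a square modulo~$d$.

\begin{defn}
An element $h\in R$ prime to $\Delta d$ is \emph{admissible} for $A_2$ if
\begin{compactenum}[$(i)$]
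\item $h/\beta$ is a norm modulo $\Delta$, and
\item $\Delta$ is a norm modulo every prime of $R$ that divides $h$ to an odd power.
\end{compactenum}
\end{defn}

\begin{lemma}\label{lem:glue}
Let $A_2$ be general and let $h$ be admissible for~$A_2$. If $\deg h\leq m$, or if $p_1\leq p_2+1$, then $p\in\Cusp(\theta)$.
\end{lemma}

\begin{proof}
By \eqref{eq:strip} we may assume that $h$ is squarefree. Then $\Delta\equiv y\bar y$ modulo $\omega h$ for some $y\in\Lambda$. The matrix $(\omega hD_2)$ presents $V'\perp\<D_2,\eta h\>$, where $V'=\Lambda/\omega h$ has $\ell(1,1)=D_2/\omega h$. By $(i)$ the second summand is $-\<D_2,a_2\>$. Similarly $(\eta\omega hf)$ presents the sum of $\<f,h\>\cong V$ and the form on $\Lambda/\omega h$ with $\ell(1,1)=\eta f/\omega h$. The latter is isomorphic to $-V'$, because $\Delta\equiv y\bar y$.

Two applications of Lemma~\ref{lem:row} give an $r\times r$ matrix presenting~$V$, with last block $A_2$ and with $\deg D_1=\deg\omega h$. If $\deg h\leq m$ then Proposition~\ref{prop:raise} applies. In any case we can apply Lemma~\ref{lem:gauss} to \eqref{eq:schur} with $k=1$, since $fD_2$ is squarefree. This makes $\deg D_1\leq(n+n_2)/2=n_1+(p_1-p_2)/2$. If $p_1\leq p_2+1$ then $\deg D_1\leq n_1$, and Proposition~\ref{prop:raise} applies again.
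\end{proof}

\subsection{Local fields}

In this subsection $\KK$ is a local field, possibly archimedean. We prove a converse of Lemma~\ref{lem:glue} that is stable under perturbation of~$A_2$.

\begin{lemma}\label{lem:move}
Arbitrarily close to any frame of type $p$ there is a frame of type $p$ whose first vector generates the module~$V$.
\end{lemma}

\begin{proof}
Let $v_1,\ldots,v_r$ be a frame with matrix $A=G^{-1}$, and let $V'=\Lambda v_1$. Consider the matrices $\lambda$ with $\lambda^*=-\eta\lambda$ such that $\lambda_{ji}$ involves only the powers $t^k$ with $-p_i<k<p_j$. Condition \eqref{eq:frame} says that the $\KK$-valued functions $\Phi_{\lambda}=\sum_{i,j}b(v_i,\lambda_{ji}v_j)$ all vanish. We claim that these functions (for $\lambda$ in a basis), together with the image of the first vector in $V/V'$, define a submersion at the given frame. The lemma then follows from the implicit function theorem, since $V$ is a sum of pairwise nonisomorphic simple modules.

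A linear relation among the differentials consists of a matrix $\lambda$ and a vector $\xi\in V'^{\perp}$ with
$$
\sum_j\lambda_{j1}v_j=\xi,\qquad\sum_j\lambda_{ji}v_j=0\quad\text{for $i\geq2$}.
$$
Put $Z=G\lambda$ and let $l\leq i$. Modulo $\Lambda$ we have $Z_{li}\equiv\ell(v_l,\sum_j\lambda_{ji}v_j)\equiv0$. Also $\deg Z_{li}<0$ and $\ord Z_{li}>p_l-p_i\geq0$. Hence $Z_{li}=0$, and $Z$ is strictly lower triangular. As all $D_k$ are nonzero, $Z$ is also strictly triangular in a basis orthogonal for~$A$. But $\lambda=AZ$ gives $Z^*A=-AZ$. Therefore $Z=0$, and so $\lambda=0$ and $\xi=0$.
\end{proof}

\begin{prop}\label{prop:local}
Suppose that there is a frame of type $p$ whose matrix has determinant~$f$. Then there is a nonempty open set $\Omega\subseteq\cA$ of general matrices, each of which has a squarefree admissible polynomial in~$R_m$.
\end{prop}

\begin{proof}
Move the frame as in Lemma~\ref{lem:move}. The determinant changes by a constant close to~$1$, which we remove by rescaling~$v_1$. Since $v_1$ generates $V$ and $\ell(v_1,v_1)=D_1/f$, the polynomial $D_1/\omega$ is prime to $f$ and is $a$ times a norm modulo~$f$.

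Now perturb the matrix within $\cA(p_1,\ldots,p_r)$. Write $f'$, $\omega h$ and $D_2$ for the first three minors of the new matrix. For perturbations in a dense open set the block $A_2$ is general and $h$ is prime to~$D_2$. (At a given unramified value of $t$ the matrix is arbitrary over the algebraic closure, so the vanishing of both minors there has codimension two.) We check $(i)$ and $(ii)$ for all sufficiently small perturbations of this kind.

Modulo $f$, condition $(i)$ holds by continuity. If $y$ is the column adjacent to~$A_2$, then the Schur complement formula gives $y^*A_2^{-1}y\equiv-\eta\omega h/D_2$ modulo~$\Lambda$. This is condition $(i)$ modulo~$D_2$. By \eqref{eq:schur} with $k=1$, the polynomial $-\eta f'D_2$ is a norm modulo~$h$. The roots of $h$ are close to those of the original minor, so $f/f'$ is close to $1$ at each of them, and hence is a square. This gives~$(ii)$. Finally replace $h$ by $h_0$ as in~\eqref{eq:strip}. The blocks $A_2$ obtained in this way form an open set.
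\end{proof}

\section{Number fields}\label{sec:global}

In this section we prove Theorems~\ref{thm1:hasse} and~\ref{thm1:generators}. Until the end of the proof of Theorem~\ref{thm1:hasse} we assume its hypotheses. In case (D) they force $r$ to be even. Since $p$ is not the Coxeter partition, we have $r\geq2$ and $m\geq1$.

Sets of places $S$ are finite and contain the archimedean and dyadic places, and $\cO_S$ is the ring of $S$-integers. For large $S$ the objects $\Lambda$, $R$ and $\cA$ have evident models over~$\cO_S$, to which the word \emph{integral} refers. At places that split in $\LL$ all norm conditions hold trivially.

\subsection{Scaling the characteristic polynomial}

\begin{lemma}\label{lem:scale}
We can scale $f$ so that each $\theta_v$ has a frame of type $p$ whose matrix has determinant~$f$, and moreover:
\begin{compactenum}[$(1)$]
\item in case \emph{(D)}, $f$ is a square modulo $d$;
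\item in case \emph{(C)} with $\nu$ a square, there is a finite place $v_0$ at which all primes dividing $f$ split in $\Lambda$ and at which $-f$ takes a nonsquare value at $x=2\sqrt{\nu}$.
\end{compactenum}
\end{lemma}

\begin{proof}
Each $\theta_v$ has a frame with determinant $c_vf$ for some $c_v\in\KK_v^{\times}$. By Lemma~\ref{lem:converse} we may multiply $c_v$ by $u\bar u$ for any unit $u$ of $\Lambda\otimes\KK_v$, and in particular by squares and by~$\nu$.

In cases (C) and (U), the unit $a$ is a norm at all places outside a finite set~$S$. At these places $\mathrm{diag}(f,c)$ presents $V$ for every constant~$c$, so by Proposition~\ref{prop:raise} every value of $c_v$ is possible. Choose $c\in\KK^{\times}$ with $c/c_v$ a square for $v\in S$, and replace $f$ by~$cf$. For (2), take $v_0\notin S$ totally split in $\Lambda/f$, and prescribe the square class of $c$ at $v_0$ as well.

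In case (D), $c_vf$ is a square modulo~$d$. So the norm of $f$ from $R/d$ to $\KK$ is a square at every place, and hence in~$\KK$. By Hilbert's Theorem~90 there is $c\in\KK^{\times}$ with $cf$ a square in~$R/d$. Then $c/c_v$ becomes a square in $\KK_v[t]/(t^2-\nu)$, so it is a square or $\nu$ times a square. Again replace $f$ by~$cf$.
\end{proof}

\subsection{Choosing the last block}

We now find a single matrix $A_2$ over $\KK$ that works at all places. Over an algebraically closed field, call an element $A$ of $\cA$ \emph{bad} if one of the following holds:
\begin{compactenum}[$(a)$]
\item $A$ has corank at least $2$ at some $t=\tau\neq0$, where $\tau^2\neq\nu$ in case (D);
\item in case (C), $\det A$ vanishes at both square roots of $\nu$;
\item in case (D), $\det A$ vanishes to order greater than $2$ at a square root of $\nu$.
\end{compactenum}
In case (U), evaluation at $\tau$ uses one of the two embeddings of~$\LL$.

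The bad matrices form a constructible cone of codimension at least two. Indeed, for fixed $\tau$ in $(a)$ the matrix $A(\tau)$ is arbitrary, or an arbitrary symmetric matrix, so the condition has codimension at least three. In $(b)$ the two evaluations are independent. In $(c)$ the Pfaffian of the arbitrary alternating matrix $A(\tau)$ vanishes. This defines an irreducible hypersurface, and sums of blocks $\left(\begin{smallmatrix}0&y\\-\bar y&0\end{smallmatrix}\right)$ show that the order of vanishing is generically $2$ on it.

\begin{lemma}\label{lem:good}
Let $v$ be a finite nondyadic place, unramified in~$\LL$, at which $\nu$ is a unit. If $A_2$ is general and integral at $v$, and its reduction is not bad, then there is a unit $c\in\KK_v$ such that $a_2/c$ is a norm modulo $D_2$ over~$\KK_v$.
\end{lemma}

\begin{proof}
Work over $\KK_v$, and let $\fp$ be an inert prime dividing~$D_2$. By \eqref{eq:circle} it reduces to a self-conjugate maximal ideal $\fm$ of the integral model of~$\Lambda$. Let $\tilde A$ be the reduction of~$A_2$. The Hermitian matrix $\adj(\tilde A)/\omega$ is regular and nonzero at~$\fm$. If $\omega\notin\fm$ this is because $(a)$ fails. If $\omega\in\fm$ then $\tilde A$ is alternating and singular at~$\fm$, and since $(c)$ fails it has exactly two nontrivial elementary divisors there, both simple.

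Hence there is an integral vector $y$ such that $u=y^*\adj(A_2)y/\omega$ is a unit at~$\fm$. As $y^*A_2^{-1}y=\omega u/D_2$, the ratio $a_2/u$ is a norm modulo~$\fp$. If the extension of local fields $(\Lambda/\fp)/(R/\fp)$ is unramified then every unit is a norm, and so $a_2/c$ is a norm modulo $\fp$ for any unit~$c$. This settles the case $d\notin\fm$.

Let $d\in\fm$. In case (C), since $(b)$ fails, there is only one such~$\fm$, and it has the same residue field as~$\KK_v$. Using the same $y$ for all $\fp$ reducing to $\fm$, and taking $c\equiv u$ modulo~$\fm$, makes $u/c$ a square modulo each of them. In case (D), extend scalars to the unramified extension $\KK_v(\tau)$, where $\tau^2=\nu$ and $t\equiv\tau$ at~$\fm$. The reduction of $D_2$ has a simple zero at $x=2\tau$. So $\fp$ corresponds to a root $x_0\in\KK_v(\tau)$, and $x_0-2\tau$ has the same valuation as $\det A_2(\tau)$, which is the square of a Pfaffian. Thus $x_0^2-4\nu$ has even valuation, and the extension at $\fp$ is unramified.
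\end{proof}

\begin{prop}\label{prop:block}
There is a general $A_2\in\cA$ having a squarefree admissible polynomial $h_v$ of degree at most $m$ over every completion~$\KK_v$. At the place $v_0$ of Lemma~\emph{\ref{lem:scale}(2)}, if defined, every nonzero constant is admissible and $\Delta$ takes a nonsquare value at $x=2\sqrt{\nu}$.
\end{prop}

\begin{proof}
If $r=2$ this follows from Proposition~\ref{prop:local} and Lemma~\ref{lem:scale}, so let $r>2$. Choose coprime homogeneous polynomials $P,Q$ on $\cA$ vanishing on the bad matrices. Take $S$, containing $v_0$, so large that the following hold outside~$S$. The polynomials $P$ and $Q$ are integral, with nonzero reductions that vanish on the bad matrices (this is possible by constructibility). The residue fields have more than $\deg P$ elements. Lemma~\ref{lem:good} applies, $\Lambda/f$ is unramified, and $a$ is a unit.

For $v\in S$ let $\Omega_v\subseteq\cA\otimes\KK_v$ be the open set given by Proposition~\ref{prop:local}, or the set of all general matrices if $v$ splits in~$\LL$. At archimedean places we may take $\Omega_v$ stable under positive scalars. At $v_0$ we take instead a small neighbourhood of a general diagonal matrix with entries $y_i\bar y_i$. On this neighbourhood all primes dividing $D_2$ split and $D_2$ is a square at $x=2\sqrt{\nu}$, which gives the last assertion.

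It suffices to find an $S$-integral $A_2$ lying in every $\Omega_v$ such that $P(A_2)$ and $Q(A_2)$ have no common prime factor outside~$S$. For then Lemma~\ref{lem:good} provides a constant admissible polynomial at each $v\notin S$.

By strong approximation choose an $S$-integral $Y$ with $P(Y)\neq0$ lying in $\Omega_v$ for all finite $v\in S$. Let $T$ be the set of primes outside $S$ dividing~$P(Y)$. The $S$-integral $Z$ that lie in the archimedean cones $\Omega_v$ and have $P(Z)$ prime to $T$ are Zariski dense. So we can choose one for which the line $Y+sZ$ misses the codimension two set $P=Q=0$. Then $P(Y+sZ)$ and $Q(Y+sZ)$ generate the unit ideal of $\cO_{S\cup T'}[s]$ for some finite set $T'\supseteq T$ disjoint from~$S$.

Choose an algebraic integer $s\in\KK$ that is close to $0$ at the finite places of $S$ and at $T'\setminus T$, and has $P(Y+sZ)$ prime to~$T$. These are congruence conditions, so we may add to $s$ a large positive multiple of a suitable rational integer. Then $A_2=Y+sZ$ also lies in the archimedean cones, and it has the required properties.
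\end{proof}

\subsection{Constructing an admissible polynomial}

Fix $A_2$ and the $h_v$ as in Proposition~\ref{prop:block}. The constant $1$ is admissible at almost all places, so we take $h_v=1$ for almost all~$v$. Let $F=R/\Delta d=R/\Delta\times R/d$, and let $E$ be the quadratic \'etale $F$-algebra
$$
E=\Lambda/\Delta\times(R/d)[\sqrt{\Delta}].
$$
The next lemma removes the only possible reciprocity obstruction.

\begin{lemma}\label{lem:reciprocity}
After possibly changing $h_{v_0}$, we can extend $\beta$ to a unit of $F$ such that $h_v/\beta$ is a norm from $E\otimes\KK_v$ for every~$v$.
\end{lemma}

\begin{proof}
In case (U) we have $d=1$, and in case (D) the element $\Delta$ is a square modulo~$d$. So consider case~(C). The corestrictions of the residues of a class in $H^3(\KK_v(x),\mathbb{Z}/2)$ sum to zero, by Faddeev's reciprocity law \cite[\S6.9]{GS:06}. Apply this to the symbol $(d,\Delta,h_v)$. Its residues at the primes dividing $h_v$ vanish by~$(ii)$, and its residue at $\infty$ vanishes because $d$ is a square there. Using $(i)$ we obtain the equality of Brauer classes
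$$
\mathrm{Cor}_{R/d}(\Delta,h_v)=\mathrm{Cor}_{R/\Delta}(d,\beta)\quad\text{over $\KK_v$}.
$$
The right side is defined over~$\KK$. Hence the invariants of the symbols $(\Delta,h_v)$, taken over all places of~$R/d$, sum to zero. If $R/d=\KK\times\KK$, a suitable constant $h_{v_0}$ makes the sum vanish on the factor $x=2\sqrt{\nu}$, and hence on both factors. So on each field factor of $R/d$ there is an element $\beta$ such that $(\Delta,\beta)$ has exactly these invariants \cite[71:19]{OM:63}.
\end{proof}

Over a field containing $\KK$, call $h$ \emph{adapted} if it is admissible and $h/\beta$ is a norm from~$E$. Each $h_v$ is adapted, and so is every nearby element of $R_m\otimes\KK_v$. Indeed, the roots of a nearby polynomial are either close to the simple roots of~$h_v$, or close to $t=0$ or $t=\infty$, where all primes split by~\eqref{eq:circle}.

Take $S$ so large that, over $\cO_S$, the algebras $F$ and $E$ are finite \'etale, $\Lambda/R$ is \'etale away from~$d$, and $\beta$ and $\nu$ are units.

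\begin{lemma}\label{lem:outside}
Let $\KK'$ be a finite extension of $\KK_v$ with $v\notin S$, and let $h\in R\otimes\KK'$ be prime to~$\Delta d$. Suppose that $v$ is totally split in~$E$, or that $h$ is integral and every prime of $F\otimes\KK'$ at which $h$ is not a unit splits in $E\otimes\KK'$. Then $h$ is adapted.
\end{lemma}

\begin{proof}
Units are norms in unramified extensions, so $h/\beta$ is a norm from~$E$. Let $\fp$ be an inert prime dividing~$h$. By \eqref{eq:circle} it reduces to a maximal ideal $\fm$ of the integral model of $R\otimes\KK'$. If $\Delta d\notin\fm$ then $\Delta$ is a unit and the extension at $\fp$ is unramified, so $\Delta$ is a norm modulo~$\fp$. Otherwise $\fm$ is a prime of $F\otimes\KK'$, and by hypothesis it splits in~$E\otimes\KK'$. If $\Delta\in\fm$ then Hensel's lemma shows that $\fp$ splits, a contradiction. So $d\in\fm$, and then $\Delta$ is a square modulo~$\fp$.
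\end{proof}

The following argument is Salberger's device~\cite{Sal:88,CSS:98}, applied to a pencil of polynomials. It is here that we need $m\geq1$.

\begin{prop}\label{prop:odd}
There is an admissible polynomial of degree at most $m$ over some extension of $\KK$ of odd degree.
\end{prop}

\begin{proof}
The proof is in three steps.
\smallskip

\noindent\textit{Step 1: a pencil.} The pairs $(h_0,h_1)$ in $R_m^2$ such that $h_0$ and $h_1$ are units of $F$ and $\sigma=-h_0/h_1$ generates the $\KK$-algebra $F$ form a Zariski open set. It is nonempty because $R_1$ generates~$R$. Choose $h_0$ in the projection of this set and close to $h_v$ for $v\in S$. Outside a finite set $S\cup T$, with $T$ disjoint from~$S$, the polynomial $h_0$ is integral and is a unit at all primes of~$F$. Complete $h_0$ to such a pair with $h_0+h_1$ close to $1$ at the places of~$T$. By Lemma~\ref{lem:outside}, for every $v$ there is $s_v\in\{0,1\}$ such that $h_0+sh_1$ is adapted for all $s\in\KK_v$ near~$s_v$.

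Now enlarge $S$ so that $h_0$ and $h_1$ are $S$-integral, $h_1$ is an $S$-unit of~$F$, the $S$-integers of $F$ are $\cO_S[\sigma]$, and $E=F[\sqrt{e}]$ for an $S$-unit~$e$. Choose a place $v_1\notin S$ that is totally split in~$E$, and put $S_1=S\cup\{v_1\}$.
\smallskip

\noindent\textit{Step 2: an auxiliary polynomial.} Fix an odd integer $N>\dim_{\KK}F$. For $v\in S$ let $\Psi_v\in\KK_v[s]$ be monic with $N$ distinct roots, all lying in $\KK_v$ and near~$s_v$. Since $\sigma-s=-(h_0+sh_1)/h_1$ and $N$ is odd, we have
$$
\Psi_v(\sigma)=-\beta\,N_{E/F}(z_v)/h_1
$$
for some unit $z_v$ of $E\otimes\KK_v$. Use strong approximation away from $v_1$, in each field factor of~$F$, to choose an $S_1$-integral element $z=z'+z''\sqrt{e}$ close to $z_v$ for $v\in S$. We choose $z'\neq0$ first, and then $z''$ prime to $z'$ outside~$S_1$. Every prime of $F$ outside $S_1$ dividing $N_{E/F}(z)=z'^2-ez''^2$ then splits in~$E$.

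There is a monic $\Psi\in\cO_{S_1}[s]$ of degree $N$, close to $\Psi_v$ for $v\in S$, with
$$
\Psi(\sigma)=-\beta\,N_{E/F}(z)/h_1.
$$
Indeed this equation prescribes the remainder of $\Psi$ on division by the minimal polynomial of~$\sigma$, and the quotient is chosen by strong approximation.
\smallskip

\noindent\textit{Step 3: the extension.} Let $s_0$ be a root of an irreducible factor of $\Psi$ of odd degree. Put $\KK'=\KK(s_0)$ and $h=h_0+s_0h_1$. In $F\otimes\KK'$ we have $h=h_1(s_0-\sigma)$, and $s_0-\sigma$ divides $\Psi(\sigma)$ in the ring of $S_1$-integers. So $h$ is prime to~$\Delta d$, and every prime outside $S_1$ dividing $h$ splits in $E\otimes\KK'$. By Lemma~\ref{lem:outside}, $h$ is adapted at all places of $\KK'$ not above~$S$, including those above~$v_1$. At a place above $v\in S$ the completion of $\KK'$ is $\KK_v$ and $s_0$ is near~$s_v$, so $h$ is adapted there too.

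Conditions $(i)$ and $(ii)$ for $h$ thus hold at every place of~$\KK'$. They assert that certain elements of number fields are norms from quadratic extensions, so they hold over $\KK'$ by the Hasse norm theorem.
\end{proof}

\subsection{The local--global principle}

\begin{proof}[Proof of Theorem~\emph{\ref{thm1:hasse}}]
Let $\KK'$ and $h$ be given by Proposition~\ref{prop:odd}. Lemma~\ref{lem:glue}, applied over~$\KK'$, proves~(1).

We claim that $N_{\KK'/\KK}(h)\in R$ is admissible. Condition $(i)$ holds because $[\KK':\KK]$ is odd and squares are norms. If a prime $\fp$ divides $N_{\KK'/\KK}(h)$ to an odd power, then some prime above $\fp$ has odd residue degree and divides $h$ to an odd power. So $\Delta$ is a norm over an odd degree extension of~$R/\fp$, and hence over~$R/\fp$. This proves the claim, and (2) follows from Lemma~\ref{lem:glue}.
\end{proof}

\begin{proof}[Proof of Theorem~\emph{\ref{thm1:generators}}]
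(1) The first inequality is clear. Let $r=\max\{2,\max_v\mu(\theta_v)\}$, which is even in case~(D). By Proposition~\ref{prop:mu} we have $p^{(r)}\in\Cusp(\theta_v)$ for all~$v$. By our assumptions on $n$ this is not the Coxeter partition. So Theorem~\ref{thm1:hasse}(2) gives $p^{(r)}\in\Cusp(\theta)$, and $\mu(\theta)\leq r$.

(2) If $v$ is complex then all primes dividing $f$ split, and $\mu(\theta_v)=0$. Let $v$ be finite. By Proposition~\ref{prop:mu} and its proof there is an anisotropic $\eta$-Hermitian matrix $A$ of size~$\mu(\theta_v)$. Then $y^*Ay/\omega$ is an anisotropic quadratic form in $2\mu(\theta_v)$ variables over the function field of a curve over~$\KK_v$. Every quadratic form in at least nine variables over such a field is isotropic \cite{PS:10,Lee:13}, so $\mu(\theta_v)\leq4$. If $p_1\leq n/4$ then $p\leq p^{(4)}$, and the second assertion follows from Proposition~\ref{prop:mu} and Theorem~\ref{thm1:dominance}.

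(3) By (1) and (2) we have $\mu(\theta)\leq4$, and we conclude in the same way.
\end{proof}

We finish by showing that the Coxeter partition cannot be allowed in Theorem~\ref{thm1:hasse}.

\begin{example}\label{ex:coxeter}
Take case (C) with $\KK=\QQ$ and $\nu=1$. Let
$$
x_1=11,\qquad x_2=\frac{2(s^2+17)}{s^2-17}\quad\text{with $s=1+\sqrt{13}$}.
$$
Then $x_1^2-4=3^2\cdot13$, while $x_2$ generates $\QQ(\sqrt{13})$ and $x_2^2-4$ is $17$ times a square in this field. Let $f\in\QQ[x]$ have as its roots $x_1$, $x_2$, the conjugate of~$x_2$, and the $n-3$ numbers $j+1/j$ with $2\leq j\leq n-2$. The last of these give split primes. Let $a$ be $5$ at $x_1$ and $1$ at the other roots, and let $\theta$ be the collineation defined by $\<f,a\>$.

By Theorem~\ref{thm1:criterion}, $(n)\in\Cusp(\theta)$ if and only if $a/c$ is a norm for some constant~$c$. That is, $c/5$ must be a norm from $\QQ(\sqrt{13})$ to~$\QQ$, and $c$ must be a norm from $\QQ(\sqrt{13},\sqrt{17})$ to $\QQ(\sqrt{13})$. In each $\QQ_v$ one of $13$, $17$ and $221$ is a square. Hence $c=1$ is a local solution if $13$ is a square in $\QQ_v$, and $c=5$ is a local solution otherwise.

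Suppose that $c$ is a rational solution. The Hilbert symbol $(c,17)_v$ is trivial whenever $13$ or $17$ is a square in~$\QQ_v$. At the remaining places it equals $(c,13)_v=(5,13)_v$, and among these places this is nontrivial only for $v=5$. This contradicts Hilbert reciprocity. Taking norms shows that there is no solution over an extension of odd degree either. Here $\mu(\theta_v)\leq1$ for all $v$ while $\mu(\theta)=2$, so the constant $2$ in Theorem~\ref{thm1:generators}(1) is also needed.
\end{example}

\begin{thebibliography}{99}

\bibitem{BCP:21} M.~Borodzik, A.~Conway and W.~Politarczyk, Twisted Blanchfield pairings and twisted signatures I: Algebraic background, arXiv:2111.10632.

\bibitem{BF:14} M.~Borodzik and S.~Friedl, The unknotting number and classical invariants II, arXiv:1207.2413.

\bibitem{CLT:10} K.~Y.~Chan, J.-H.~Lu and S.~K.-M.~To, On intersections of conjugacy classes and Bruhat cells, \emph{Transform. Groups} 15 (2010).

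\bibitem{CSS:98} J.-L.~Colliot-Th\'el\`ene, A.~N.~Skorobogatov and P.~Swinnerton-Dyer, Rational points and zero-cycles on fibred varieties: Schinzel's hypothesis and Salberger's device, \emph{J. reine angew. Math.} 495 (1998).

\bibitem{DL:76} P.~Deligne and G.~Lusztig, Representations of reductive groups over finite fields, \emph{Ann. of Math.} 103 (1976).

\bibitem{Eke:91} T.~Ekedahl, An infinite version of the Chinese remainder theorem, \emph{Comment. Math. Univ. St. Paul.} 40 (1991).

\bibitem{EG:04} E.~W.~Ellers and N.~Gordeev, Intersection of conjugacy classes with Bruhat cells in Chevalley groups, \emph{Pacific J. Math.} 214 (2004).

\bibitem{EG:07} E.~W.~Ellers and N.~Gordeev, Intersection of conjugacy classes with Bruhat cells in Chevalley groups: the cases $\mathrm{SL}_n(K)$, $\mathrm{GL}_n(K)$, \emph{J. Pure Appl. Algebra} 209 (2007).

\bibitem{GP:00} M.~Geck and G.~Pfeiffer, \emph{Characters of finite Coxeter groups and Iwahori--Hecke algebras}, Oxford University Press, 2000.

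\bibitem{GS:06} P.~Gille and T.~Szamuely, \emph{Central simple algebras and Galois cohomology}, Cambridge University Press, 2006.

\bibitem{Lee:13} D.~B.~Leep, The $u$-invariant of $p$-adic function fields, \emph{J. reine angew. Math.} 679 (2013).

\bibitem{Lus:11} G.~Lusztig, From conjugacy classes in the Weyl group to unipotent classes, \emph{Represent. Theory} 15 (2011).

\bibitem{Mil:69} J.~Milnor, On isometries of inner product spaces, \emph{Invent. Math.} 8 (1969).

\bibitem{NPV:24} Y.~Neyt, J.~Parkinson and H.~Van Maldeghem, Uniclass automorphisms of spherical buildings, arXiv:2403.17443.

\bibitem{OM:63} O.~T.~O'Meara, \emph{Introduction to quadratic forms}, Springer, 1963.

\bibitem{PS:10} R.~Parimala and V.~Suresh, The $u$-invariant of the function fields of $p$-adic curves, \emph{Ann. of Math.} 172 (2010).

\bibitem{PVM:23} J.~Parkinson and H.~Van Maldeghem, Automorphisms and opposition in spherical buildings of classical type, arXiv:2303.07707.

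\bibitem{PVM:25} J.~Parkinson and H.~Van Maldeghem, Automorphisms and opposition in spherical buildings of exceptional type, V: The $\mathsf{E}_8$ case, arXiv:2504.14184.

\bibitem{PR:10} G.~Prasad and A.~S.~Rapinchuk, Local-global principles for embedding of fields with involution into simple algebras with involution, \emph{Comment. Math. Helv.} 85 (2010).

\bibitem{Sal:88} P.~Salberger, Zero-cycles on rational surfaces over number fields, \emph{Invent. Math.} 91 (1988).

\bibitem{Sch:85} W.~Scharlau, \emph{Quadratic and Hermitian forms}, Springer, 1985.

\bibitem{Sur:20} V.~Suresh, Third Galois cohomology group of function fields of curves over number fields, arXiv:1706.03089.

\bibitem{Tro:73} H.~F.~Trotter, On $S$-equivalence of Seifert matrices, \emph{Invent. Math.} 20 (1973).

\end{thebibliography}

\end{document}
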